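\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,esint}
\usepackage[left=3.5cm,right=3.5cm,top=3.0cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\opA}{\mathbb{A}}
\newcommand{\opB}{\mathbb{B}}
\newcommand{\opL}{\mathbb{L}}
\newcommand{\pA}{\mathscr{A}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
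\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scp}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$\lebe^1$-KMS inequalities via the sharp maximal function]{Limiting Korn-Maxwell-Sobolev inequalities\\ via the sharp maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \textsc{Gmeineder, Lewintan \& Van Schaftingen} that
\begin{align*}
\norm{P}_{\dot{\sobo}^{k-1,\frac{n}{n-1}}(\R^n)}\le c\big(\norm{\pA[P]}_{\dot{\sobo}^{k-1,\frac{n}{n-1}}(\R^n)}+\norm{\opB P}_{\lebe^{1}(\R^n)}\big)
\end{align*}
holds for all test fields $P$ precisely if the $k$-th order operator $\opB$ is elliptic and cancelling on the kernel of the linear map $\pA$. The original argument invokes the strong Bourgain-Brezis estimates. We use instead one elementary pointwise bound for the sharp maximal function of a Riesz potential. This bound also reproves the strong estimates for all cocancelling operators.
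\end{abstract}
\maketitle

\section{Introduction}
\subsection{KMS-type inequalities}
By Korn's inequality, the symmetric part of a compactly supported gradient field controls the entire field in $\lebe^q(\R^n)$, $1<q<\infty$. The matrix fields arising in plasticity are usually not gradients. For them such a bound requires an additional term, typically a norm of $\Curl P$, which measures the incompatibility. Admitting an arbitrary linear part map $\pA$ and an arbitrary homogeneous constant coefficient operator $\opB$ of order $k$, one is led to the \emph{Korn-Maxwell-Sobolev inequalities}
\begin{align}\label{eq:KMS}\tag{KMS}
\norm{P}_{\dot{\sobo}^{k-1,p^*}(\R^n)}\le c\big(\norm{\pA[P]}_{\dot{\sobo}^{k-1,p^*}(\R^n)}+\norm{\opB P}_{\lebe^{p}(\R^n)}\big),\qquad P\in\hold_c^\infty(\R^n;V),
\end{align}
where $1\le p<n$ and $p^*=\frac{np}{n-p}$. This paper is concerned with the endpoint $p=1$.

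\subsection{Context and main results}
We first recall what is known, using the terminology of Section \ref{sec:operators}.

\emph{The case $1<p<n$.} \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN2} showed that \eqref{eq:KMS} holds exactly if $\opB$ is elliptic on $\ker\pA$-valued maps. They split $P$ into its components in $\ker\pA$ and $(\ker\pA)^\perp$, and then apply Calder\'on-Zygmund theory and the Sobolev embedding.

\emph{The case $p=1$.} After results for $\opB=\Curl$ in \cite{GLP,ContiGarroni,GmSp,GLN1}, the general case was settled by \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite[Thm.~3.1]{GLV}: the inequality holds exactly if $\opB$ is elliptic and cancelling on $\ker\pA$-valued maps. The analytic core of their proof is imported from \cite{BB07} and \cite[Thm.~9.2]{VS}. It is the \emph{strong Bourgain-Brezis estimate}
\begin{align}\label{eq:strongBB}
\norm{f}_{\dot{\sobo}^{-1,1^*}(\R^n)}\le c\big(\norm{\opL f}_{\dot{\sobo}^{-1-\ell,1^*}(\R^n)}+\norm{f}_{\lebe^1(\R^n)}\big)
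\end{align}
for cocancelling operators $\opL$ of order $\ell$. The special case $\opL f=0$ has a short proof by slicing \cite{VS04,VS}, but \cite[Rem.~3.5]{GLV} explains why this case does not appear to suffice.

\emph{Proofs of strong estimates.} The classical route to \eqref{eq:strongBB} is the approximation theorem of \textsc{Bourgain \& Brezis} \cite{BB03,BB07}, an intricate nonlinear Littlewood-Paley construction; see also \cite{BRWY}. Short arguments exist in Hilbert space situations \cite{BB03,Mazya,Mironescu}, which for the exponent $1^*$ means $n=2$. A second route, through cancellations in nonlinear integrals, has emerged recently. For Hodge systems it was developed by \textsc{Ars\'enio} \cite{Ars1,Ars2} and by \textsc{Dai} et al.\ \cite{Dai}. The latter authors reach all critical Sobolev spaces by means of a vectorial form of the Maz'ya $\Phi$-inequalities of \textsc{Stolyarov} \cite{Stolyarov}, and general vectorial $\Phi$-inequalities are proved by \textsc{Long \& Zou} \cite{LongZou}. To obtain such an inequality, one cuts a kernel into annuli, compares each piece with its action on a point mass, and then controls the nonlinear interaction of different annuli.

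\emph{The present approach.} We prove the theorem of \cite{GLV} in full, as Theorem \ref{thm:main} below, by neither of these routes. With $f=\opB P$, the task is to bound the Riesz potential $\I f$ in $\lebe^{1^*}$. We establish the pointwise inequality
\begin{align}\label{eq:pointwiseintro}
\M^{\#}(\I f)\le c\,\big(\M(\D^{k-1}\pA[P])+R\big),\qquad\text{where}\quad \norm{R}_{\lebe^{1^*}(\R^n)}\le c\,\norm{f}_{\lebe^1(\R^n)},
\end{align}
and the Fefferman-Stein inequality finishes the proof. The idea behind \eqref{eq:pointwiseintro} is that the mean oscillation of $\I f$ on a ball is the integral of $f$ against one H\"older continuous function. Cancellation allows us to make this function vanish at a point of our choice, at a cost controlled by $\pA[P]$. What remains measures the distance of $|f|\dif x$ from a Dirac mass, and is bounded by an explicit double integral $R$. No frequency decomposition, dyadic grid or summation over scales occurs, and we quote only the textbook results listed in Lemma \ref{lem:classical}.

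Several ingredients have precedents. The algebraic split is that of \cite{GLN2,GLV}. The symbol in Lemma \ref{lem:corrector} and the test fields for necessity follow \cite{VS}, and subtracting a localised constant from a test function with the help of cancellation is an idea of \textsc{Bousquet \& Van Schaftingen} \cite{BVS}. Sharp maximal functions of Riesz potentials were estimated by \textsc{Adams} \cite{Adams}. That the distances of a measure from Dirac masses can be controlled over all scales is an insight of \textsc{Stolyarov} \cite{Stolyarov}. Our Lemma \ref{lem:concentration} is a maximal form of it. Averaging over the position of the Dirac mass is also used in \cite[\S6]{Ars2}, and a discrete form of \eqref{eq:layer} appears in \cite[\S2.3]{LongZou}. What we believe to be new is the pointwise estimate \eqref{eq:pointwiseintro} and the resulting proof.

\subsection{Structure of the paper}
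Section \ref{sec:prelim} contains notation and preparatory lemmas. In Section \ref{sec:main} we prove the theorem and then recover \eqref{eq:strongBB}. Two examples follow in Section \ref{sec:examples}.

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{General notation}
Throughout, $n\ge2$ and
\begin{align*}
q\coloneqq1^*=\tfrac{n}{n-1},\qquad\text{so that}\qquad 1<q\le2,\qquad n(q-1)=q,\qquad \tfrac1q+\tfrac1n=1.
\end{align*}
The letters $U,V,\widetilde V,W,F$ denote finite dimensional real inner product spaces. Norms and integrals are taken over $\R^n$ unless indicated otherwise, and $\norm{P}_{\dot{\sobo}^{k-1,q}}\coloneqq\norm{\D^{k-1}P}_{\lebe^q}$. We write $\ball_r(x)$ for open balls, $(g)_B=\fint_Bg$ for mean values, and $\widehat g(\xi)=\int g(x)\mathrm{e}^{-\iu\scp{x}{\xi}}\dif x$. Constants $c$ may change from line to line. They never depend on the fields, points or radii under consideration.

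\subsection{Differential operators}\label{sec:operators}
An \emph{operator of order $k$ from $U$ to $W$} is an expression $\opA=\sum_{|\alpha|=k}\opA_\alpha\partial^\alpha$ with linear maps $\opA_\alpha\colon U\to W$. It has the symbol $\opA[\xi]=\sum_{|\alpha|=k}\xi^\alpha\opA_\alpha$ and the formal adjoint $\opA^*=(-1)^k\sum_{|\alpha|=k}\opA_\alpha^\top\partial^\alpha$. It is
\begin{itemize}
\item \emph{elliptic} if $\opA[\xi]$ is injective for every $\xi\in\R^n\setminus\{0\}$,
\item \emph{cancelling} if $\bigcap_{\xi\neq0}\opA[\xi](U)=\{0\}$,
\item \emph{cocancelling} if $\bigcap_{\xi\ne0}\ker\opA[\xi]=\{0\}$.
\end{itemize}
If $\opA$ is elliptic, then $\opA^\dagger[\xi]\coloneqq(\opA[\xi]^\top\opA[\xi])^{-1}\opA[\xi]^\top$ is smooth and homogeneous of degree $-k$ on $\R^n\setminus\{0\}$. It is a left inverse of $\opA[\xi]$, and $\opA[\xi]\opA^\dagger[\xi]$ is the orthogonal projection onto $\opA[\xi](U)$. We use cancellation only through the following lemma.

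\begin{lemma}[Corrector]\label{lem:corrector}
Let $\opA$ be an elliptic and cancelling operator from $U\ne\{0\}$ to $W$. Then there is $\Psi\in\hold_c^\infty(\ball_1(0);\operatorname{End}(W))$ with $\Psi(0)=\Id$ and $\opA^*(\Psi w)=0$ for all $w\in W$.
\end{lemma}
\begin{proof}
By Cramer's rule,
\begin{align*}
\opL[\xi]\coloneqq\det\big(\opA[\xi]^\top\opA[\xi]\big)\big(\Id-\opA[\xi]\opA^\dagger[\xi]\big)
\end{align*}
is a homogeneous polynomial of even degree. For $\xi\neq0$ it is a positive multiple of the orthogonal projection onto $\opA[\xi](U)^\perp$. Choose an even function $\rho\in\hold_c^\infty(\ball_{1/2}(0);\R)$ with $\int\rho=1$, and define $\Psi_0$ by $\widehat{\Psi}_0(\xi)=\widehat\rho(\xi)^2\opL[\xi]$. The entries of $\Psi_0$ are real combinations of derivatives of $\rho*\rho$, so they belong to $\hold_c^\infty(\ball_1(0))$. Since $\opA[\xi]^\top\opL[\xi]=0$, we have $\opA^*(\Psi_0w)=0$ for all $w$. Moreover,
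\begin{align*}
\scp{\Psi_0(0)w}{w}=(2\pi)^{-n}\int\widehat\rho(\xi)^2\scp{\opL[\xi]w}{w}\dif\xi,
\end{align*}
and the integrand is non-negative because $\widehat\rho$ is real. If the integral vanishes, then $\opL[\xi]w=0$ for small $\xi$, hence for all $\xi$. This means $w\in\bigcap_{\xi\ne0}\opA[\xi](U)=\{0\}$. So $\Psi_0(0)$ is invertible, and we take $\Psi\coloneqq\Psi_0\Psi_0(0)^{-1}$.
\end{proof}

\subsection{Maximal functions and potentials}
For locally integrable $g$ we put
\begin{align*}
\M g(x)\coloneqq\sup_{r>0}\fint_{\ball_r(x)}|g|,\qquad \M^\#g(x)\coloneqq\sup_{r>0}\fint_{\ball_r(x)}|g-(g)_{\ball_r(x)}|.
\end{align*}
Up to constants, it makes no difference whether centred balls or uncentred cubes are used here. The following classical facts apply componentwise to vector fields.

\begin{lemma}[{\cite{FS}, \cite[Ch.~I, IV]{Stein70}, \cite[Ch.~IV, \S2]{Stein93}}]\label{lem:classical}
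Let $g\in\lebe^q(\R^n)$.
\begin{enumerate}
\item\label{it:HL} \emph{(Hardy-Littlewood)} $\norm{\M g}_{\lebe^q}\le c\norm{g}_{\lebe^q}$.
\item\label{it:FS} \emph{(Fefferman-Stein)} $\norm{g}_{\lebe^q}\le c\norm{\M^\#g}_{\lebe^q}$.
\item\label{it:Mihlin} \emph{(Mihlin)} A Fourier multiplier which is smooth and homogeneous of degree zero on $\R^n\setminus\{0\}$ is bounded on $\lebe^q(\R^n)$.
\item\label{it:HY} \emph{(Hausdorff-Young)} $\norm{\widehat g}_{\lebe^n}\le c\norm{g}_{\lebe^q}$.
\end{enumerate}
\end{lemma}

The Riesz potential $\I f\coloneqq|\cdot|^{1-n}*f$ satisfies $\widehat{\I f}=\gamma_n|\xi|^{-1}\widehat f$ with a constant $\gamma_n>0$. For $x,y,z\in\R^n$ and $r>0$ we abbreviate
\begin{align*}
\omega_{x,r}(y)\coloneqq\frac{r}{(r+|x-y|)^n},\qquad \delta_r(y,z)\coloneqq\min\Big\{1,\frac{|y-z|}{r}\Big\}^{1/2}.
\end{align*}

\begin{lemma}\label{lem:potential}
Let $h\colon\R^n\to W$ be measurable and vanish outside $\ball_r(x)$, with $|h|\le r^{-n}$ and $\int h=0$. Then $\varphi\coloneqq\I h$ satisfies
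\begin{align*}
|\varphi(y)|\le c\,\omega_{x,r}(y)\qquad\text{and}\qquad|\varphi(y)-\varphi(z)|\le c\,\omega_{x,r}(y)\,\delta_r(y,z)\quad\text{if }|y-z|\le r.
\end{align*}
In particular, $\I f\in\lebe^q\cap\lebe^2$ whenever $f\in\hold_c^\infty(\R^n;W)$ has integral zero.
\end{lemma}
\begin{proof}
By translation and scaling, let $x=0$ and $r=1$. For $0<s\le t$ we have
\begin{align*}
s^{1-n}-t^{1-n}\le s^{1-n}\min\{1,(n-1)(t-s)/s\}\le c\,s^{\frac12-n}(t-s)^{\frac12}.
\end{align*}
The integrals of $|\cdot|^{1-n}$ and $|\cdot|^{\frac12-n}$ over unit balls are uniformly bounded. Hence $|\varphi(y)|\le c$ and $|\varphi(y)-\varphi(z)|\le c|y-z|^{1/2}$ for all $y,z$, which settles the case $|y|\le3$. For $|y|\ge2$, differentiation under the integral gives $|\D\varphi(y)|\le c|y|^{-n}$, and
\begin{align*}
|\varphi(y)|=\Big|\int\big(|y-\zeta|^{1-n}-|y|^{1-n}\big)h(\zeta)\dif\zeta\Big|\le c|y|^{-n}.
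\end{align*}
This settles the case $|y|>3$.
\end{proof}

\section{Limiting $\lebe^1$-KMS inequalities}\label{sec:main}
\subsection{The main result and its proof}
The statement to be proved is the following.

\begin{theorem}[{\cite[Thm.~3.1]{GLV}}]\label{thm:main}
Let $n\ge2$, $k\in\N$ and $q=\frac n{n-1}$. For a linear map $\pA\colon V\to\widetilde V$ and an operator $\opB$ of order $k$ from $V$ to $W$, the following are equivalent:
\begin{enumerate}
\item\label{it:a} There is $c=c(\pA,\opB)>0$ such that every $P\in\hold_c^\infty(\R^n;V)$ satisfies
\begin{align}\label{eq:main}
\norm{P}_{\dot{\sobo}^{k-1,q}}\le c\big(\norm{\pA[P]}_{\dot{\sobo}^{k-1,q}}+\norm{\opB P}_{\lebe^1}\big).
\end{align}
\item\label{it:b} $\opB$ is reduced elliptic and reduced cancelling relative to $\pA$, that is,
\begin{align*}
\bigcup_{\xi\in\R^n\setminus\{0\}}\ker\pA\cap\ker\opB[\xi]=\{0\}\qquad\text{and}\qquad\bigcap_{\xi\in\R^n\setminus\{0\}}\opB[\xi](\ker\pA)=\{0\}.
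\end{align*}
\end{enumerate}
\end{theorem}

The proof is preceded by two estimates, neither of which involves $\pA$ or $\opB$. The first concerns a positive measure, and supplies the function $R$ in \eqref{eq:pointwiseintro}.

\begin{lemma}[Distance from Dirac masses]\label{lem:concentration}
Let $f\in\lebe^1(\R^n;W)$ and $\dif\mu=|f|\dif y$. There is a measurable $R\colon\R^n\to[0,\infty]$ with $\norm{R}_{\lebe^q}\le c(n)\norm{f}_{\lebe^1}$ such that
\begin{align*}
E(x,r)\coloneqq\inf_{z\in\R^n}\int\omega_{x,r}(y)\,\delta_r(y,z)\dif\mu(y)\le R(x)\qquad\text{for all }x\in\R^n,\ r>0.
\end{align*}
\end{lemma}
\begin{proof}
We may assume $\mu\ne0$. Fix $x$ and $r$, drop them from the notation, and put $m\coloneqq\int\omega\dif\mu\in(0,\infty)$. Then $E\le m$. Also, the infimum $E$ is at most the average over $z$ with respect to the probability measure $m^{-1}\omega\,\mu$. Writing $E^q=E^{q-1}E$ and using the symmetry in $y$ and $z$, we get
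\begin{align}\label{eq:average}
E^q\le2m^{q-2}\iint_{\{|x-y|\le|x-z|\}}\omega(y)\,\omega(z)\,\delta(y,z)\dif\mu(z)\dif\mu(y).
\end{align}
For a pair $(y,z)$ in this region let $a\coloneqq|x-y|$, $b\coloneqq|x-z|$ and $d\coloneqq|y-z|$. Then $a\le b$ and $d\le2b$, and after discarding a null set, $a,d>0$. The ball $\ball_d(y)$ lies in $\ball_{3b}(x)$, where $\omega\ge3^{-n}\omega(z)$. Hence $m\ge3^{-n}\omega(z)\mu(\ball_d(y))$, and $q\le2$ gives
\begin{align}\label{eq:mass}
m^{q-2}\omega(z)\le c\,\omega(z)^{q-1}\mu(\ball_d(y))^{q-2}.
\end{align}
Next, as $n(q-1)=q\ge\frac12$,
\begin{equation}\label{eq:kernel}
\begin{split}
\omega(y)\,\omega(z)^{q-1}\delta(y,z)&=\frac{\delta(y,z)}{(r+a)^n}\Big(\frac r{r+b}\Big)^{q}\le\frac1{(r+a)^n}\Big(\frac{\min\{r,d\}}{r+b}\Big)^{\frac12}\\
&\le\sqrt2\,a^{-n}\min\Big\{\frac da,\frac ad\Big\}^{\frac12}\eqqcolon K(a,d).
\end{split}
\end{equation}
In the last step we used that $\frac{\min\{r,d\}}{r+b}$ is bounded both by $\frac da$ and by $\frac{2(r+a)}d$. The radius $r$ has now disappeared: by \eqref{eq:average}--\eqref{eq:kernel},
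\begin{align*}
E(x,r)^q\le R(x)^q\coloneqq c\iint K(|x-y|,|y-z|)\,\mu\big(\ball_{|y-z|}(y)\big)^{q-2}\dif\mu(z)\dif\mu(y).
\end{align*}
We integrate $R^q$ in the order $x,z,y$. By polar coordinates, $\int K(|x-y|,d)\dif x$ is a finite constant which does not depend on $y$ or $d$. For fixed $y$, the function $N(t)\coloneqq\mu(\ball_t(y))$ is absolutely continuous, so that
\begin{align}\label{eq:layer}
\int N(|y-z|)^{q-2}\dif\mu(z)=\int_{\{N>0\}}N(t)^{q-2}N'(t)\dif t=\frac{\mu(\R^n)^{q-1}}{q-1}.
\end{align}
Therefore $\int R^q\dif x\le c\,\mu(\R^n)^q$.
\end{proof}

The second estimate shows that it suffices to test $f$ with the translates and dilates of a single bump.

\begin{proposition}\label{prop:key}
Let $\Psi\in\hold_c^\infty(\ball_1(0);\operatorname{End}(W))$ with $\Psi(0)=\Id$. Suppose that $f\in\hold_c^\infty(\R^n;W)$ has integral zero, that $0\le H\in\lebe^q(\R^n)$, and that
\begin{align}\label{eq:test}
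\Big|\int\big\langle f(y),\Psi\big(\tfrac{y-z}r\big)w\big\rangle\dif y\Big|\le\frac{|w|}r\int_{\ball_r(z)}H\qquad\text{for all }z\in\R^n,\ r>0,\ w\in W.
\end{align}
Then $\norm{\I f}_{\lebe^q}\le c\,(\norm{H}_{\lebe^q}+\norm{f}_{\lebe^1})$, where $c$ depends only on $n$ and $\Psi$.
\end{proposition}
\begin{proof}
Put $g\coloneqq\I f$ and fix a ball $B=\ball_r(x)$. Choose a measurable $\sigma\colon B\to W$ with $|\sigma|\le1$ and $\scp{g-(g)_B}{\sigma}=|g-(g)_B|$, and let $h\coloneqq|B|^{-1}(\sigma-(\sigma)_B)\mathbf 1_B$. Up to a constant factor, Lemma \ref{lem:potential} applies to $\varphi\coloneqq\I h$. For any $z\in\R^n$, set
\begin{align*}
\psi_z(y)\coloneqq\Psi\big(\tfrac{y-z}r\big)\varphi(z).
\end{align*}
By Fubini's theorem,
\begin{align}\label{eq:osc}
\fint_B|g-(g)_B|=\int\scp gh=\int\scp f\varphi=\int\scp f{\psi_z}+\int\scp f{\varphi-\psi_z}.
\end{align}
For the first term, \eqref{eq:test} and $|\varphi(z)|\le c\,\omega_{x,r}(z)$ give
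\begin{align*}
\Big|\int\scp f{\psi_z}\Big|\le\frac c{(r+|x-z|)^n}\int_{\ball_{r+|x-z|}(x)}H\le c\,\M H(x),
\end{align*}
uniformly in $z$. For the second term, we claim that
\begin{align*}
|\varphi(y)-\psi_z(y)|\le c\,\omega_{x,r}(y)\,\delta_r(y,z)\qquad\text{for all }y\in\R^n.
\end{align*}
If $|y-z|\ge r$, then $\psi_z(y)=0$ and $\delta_r(y,z)=1$, so this is the first bound of Lemma \ref{lem:potential}. If $|y-z|<r$, write
\begin{align*}
\varphi(y)-\psi_z(y)=\big(\varphi(y)-\varphi(z)\big)+\big(\Psi(0)-\Psi(\tfrac{y-z}r)\big)\varphi(z).
\end{align*}
The claim then follows from Lemma \ref{lem:potential}, the Lipschitz continuity of $\Psi$ and $\omega_{x,r}(z)\le2^n\omega_{x,r}(y)$.

Taking the infimum over $z$, we see that \eqref{eq:osc} is at most $c\,(\M H(x)+E(x,r))$. By Lemma \ref{lem:concentration}, the supremum over $r$ yields
\begin{align*}
\M^\#g\le c\,(\M H+R).
\end{align*}
Since $g\in\lebe^q$ by Lemma \ref{lem:potential}, we conclude by Lemma \ref{lem:classical}\ref{it:HL} and \ref{it:FS}.
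\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U\coloneqq\ker\pA$. If $U=\{0\}$, both statements are trivially true, so let $U\neq\{0\}$. Denote by $\opA$ the restriction of $\opB$ to $U$-valued maps. Then \ref{it:b} says that $\opA$ is elliptic and cancelling.

`\ref{it:b}$\Rightarrow$\ref{it:a}'. Write $P=u+v$, where $u$ takes values in $U$ and $v$ in $U^\perp$. As $\pA$ is injective on $U^\perp$, we have pointwise
\begin{align}\label{eq:split}
|\D^{k-1}v|\le c\,|\D^{k-1}\pA[P]|.
\end{align}
The field $f\coloneqq\opB P=\opA u+\opB v$ has integral zero. Take $\Psi$ from Lemma \ref{lem:corrector}. By homogeneity, $\psi\coloneqq\Psi(\frac{\cdot-z}r)w$ satisfies $\opA^*\psi=0$. Thus one integration by parts gives
\begin{align*}
\Big|\int\scp f\psi\Big|=\Big|\int\scp{\opB v}\psi\Big|\le c\int|\D^{k-1}v|\,|\D\psi|\le c\,\frac{|w|}r\int_{\ball_r(z)}|\D^{k-1}v|.
\end{align*}
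This is \eqref{eq:test} with $H=c\,|\D^{k-1}v|$, and Proposition \ref{prop:key} yields
\begin{align}\label{eq:If}
\norm{\I f}_{\lebe^q}\le c\big(\norm{\D^{k-1}v}_{\lebe^q}+\norm{f}_{\lebe^1}\big).
\end{align}
Now apply $\opA^\dagger[\xi]$ to the identity $\widehat f=\iu^k(\opA[\xi]\widehat u+\opB[\xi]\widehat v)$. For $|\alpha|=k-1$ we obtain
\begin{align*}
\widehat{\partial^\alpha u}=\frac{\xi^\alpha|\xi|}{\iu\gamma_n}\opA^\dagger[\xi]\,\widehat{\I f}-\opA^\dagger[\xi]\opB[\xi]\,\widehat{\partial^\alpha v}.
\end{align*}
Both multipliers are smooth and homogeneous of degree zero. By Lemma \ref{lem:classical}\ref{it:Mihlin},
\begin{align*}
\norm{\D^{k-1}u}_{\lebe^q}\le c\big(\norm{\I f}_{\lebe^q}+\norm{\D^{k-1}v}_{\lebe^q}\big).
\end{align*}
Together with \eqref{eq:If} and \eqref{eq:split}, this proves \eqref{eq:main}.

`\ref{it:a}$\Rightarrow$\ref{it:b}'. For $U$-valued test fields, \eqref{eq:main} reads
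\begin{align}\label{eq:Sobolev}
\norm{\D^{k-1}u}_{\lebe^q}\le c\,\norm{\opA u}_{\lebe^1}.
\end{align}
By cutting off, this extends to all Schwartz functions $u\colon\R^n\to U$.

To prove ellipticity, let $\opA[\xi]u_0=0$ with $|\xi|=1$ and $u_0\in U$. After an orthogonal change of variables, $\xi=e_1$. Fix $0\not\equiv\chi\in\hold_c^\infty(\R^n)$ and put $u_t(x)\coloneqq\chi(x_1,x'/t)u_0$ for $t\ge1$, where $x=(x_1,x')$. Every non-zero term of $\opA u_t$ contains a derivative in $x'$, so $\norm{\opA u_t}_{\lebe^1}\le c\,t^{n-2}|u_0|$. On the other hand,
\begin{align*}
\norm{\partial_1^{k-1}u_t}_{\lebe^q}=t^{n-2+\frac1n}\norm{\partial_1^{k-1}\chi}_{\lebe^q}|u_0|,\qquad\partial_1^{k-1}\chi\not\equiv0.
\end{align*}
Letting $t\to\infty$ in \eqref{eq:Sobolev} gives $u_0=0$.

To prove cancellation, let $w\in\bigcap_{\xi\ne0}\opA[\xi](U)$. Fix an even $\eta\in\hold_c^\infty(\ball_1(0);\R)$ with $\eta=1$ on $\ball_{1/2}(0)$. For $t>2$, the formula
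\begin{align*}
\widehat{u_t}(\xi)\coloneqq\iu^{-k}\big(\eta(\xi/t)-\eta(\xi)\big)\opA^\dagger[\xi]w
\end{align*}
defines a Schwartz function $u_t$, which is real because $\widehat{u_t}(-\xi)=\overline{\widehat{u_t}(\xi)}$. We have $\widehat{\opA u_t}=(\eta(\cdot/t)-\eta)w$. Hence $\norm{\opA u_t}_{\lebe^1}\le c|w|$ uniformly in $t$, and $|w|\le c|\xi|^k|\widehat{u_t}(\xi)|$ for $1<|\xi|<\frac t2$. Lemma \ref{lem:classical}\ref{it:HY} and \eqref{eq:Sobolev} now give
\begin{align*}
|w|\Big(\int_{\{1<|\xi|<t/2\}}\frac{\mathrm{d}\xi}{|\xi|^n}\Big)^{\frac1n}\le c\,\big\||\xi|^{k-1}\widehat{u_t}\big\|_{\lebe^n}\le c\,\norm{\D^{k-1}u_t}_{\lebe^q}\le c\,|w|.
\end{align*}
The integral diverges as $t\to\infty$, so $w=0$.
\end{proof}

\begin{remark}
Without the corrector $\psi_z$, the estimate of \eqref{eq:osc} would only produce $\sup_{r>0}\int\omega_{x,r}\dif\mu$. For a Dirac mass at the origin this equals $c|x|^{1-n}$, which just fails to lie in $\lebe^q$, whereas $E(x,r)$ vanishes. The point $z$ may be chosen anew for every ball. These choices need not be compatible with each other, since $\M^\#$ considers one ball at a time. For this reason no interaction between scales has to be estimated.
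\end{remark}

\subsection{Connections to strong Bourgain-Brezis estimates}
The estimate \eqref{eq:strongBB} was not used above. In fact, it is another consequence of Proposition \ref{prop:key}. Here $\norm{g}_{\dot{\sobo}^{-j,q}}$ denotes the infimum of $\sum_\beta\norm{g_\beta}_{\lebe^q}$ over all representations $g=\sum_{|\beta|=j}\partial^\beta g_\beta$.

\begin{corollary}[{\cite{BB07}, \cite[Thm.~9.2]{VS}}]
If $\opL$ is a cocancelling operator of order $\ell$ from $W$ to $F$, then \eqref{eq:strongBB} holds for all $f\in\hold_c^\infty(\R^n;W)$.
\end{corollary}
\begin{proof}
With $\rho$ as in the proof of Lemma \ref{lem:corrector}, let $\Psi_0\coloneqq\opL^*\opL((\rho*\rho)\Id)$. Then
\begin{align*}
\scp{\Psi_0(0)w}{w}=(2\pi)^{-n}\int\widehat\rho(\xi)^2\,|\opL[\xi]w|^2\dif\xi,
\end{align*}
so $\Psi_0(0)$ is invertible by cocancellation. Thus $\Psi\coloneqq\Psi_0\Psi_0(0)^{-1}$ satisfies $\Psi(0)=\Id$, and $\Psi=\opL^*\Theta$ with $\Theta$ smooth and compactly supported in $\ball_1(0)$. If $\opL f=\sum_{|\beta|=\ell+1}\partial^\beta g_\beta$ with $g_\beta\in\lebe^q$, then
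\begin{align*}
\Big|\int\big\langle f,\Psi\big(\tfrac{\cdot-z}r\big)w\big\rangle\Big|=r^\ell\Big|\int\big\langle\opL f,\Theta\big(\tfrac{\cdot-z}r\big)w\big\rangle\Big|\le c\,\frac{|w|}r\int_{\ball_r(z)}\sum_\beta|g_\beta|.
\end{align*}
This is \eqref{eq:test} with $H=c\sum_\beta|g_\beta|$. By H\"older's inequality,
\begin{align*}
\limsup_{r\to\infty}\frac1r\int_{\ball_r(0)}H\le c\,\norm{H}_{\lebe^q(\R^n\setminus\ball_s(0))}\qquad\text{for every }s>0,
\end{align*}
so the left-hand side is zero. Letting $r\to\infty$ in \eqref{eq:test} with $z=0$ therefore shows that $\int f=0$, and Proposition \ref{prop:key} applies. Finally, $f=\sum_j\partial_jf_j$ with $\widehat{f_j}=(\iu\gamma_n)^{-1}\xi_j|\xi|^{-1}\widehat{\I f}$. Hence $\norm{f}_{\dot{\sobo}^{-1,q}}\le c\norm{\I f}_{\lebe^q}$ by Lemma \ref{lem:classical}\ref{it:Mihlin}.
\end{proof}

\section{Examples}\label{sec:examples}
We close with two inequalities from \cite[\S4]{GLV}. For $X\in\R^{n\times n}$ we write $\sym X=\frac12(X+X^\top)$ and $\dev X=X-\frac{\tr X}n\Id$. The operators $\Div$ and $\Curl$ act on rows.

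\subsection{The $\dev$-$\Div$ inequality}
For $\pA=\dev$ and $\opB=\Div$, the kernel of $\pA$ is $\R\,\Id$ and the restricted operator $\opA$ is the gradient. Here the corrector is explicit. Choose $\theta\in\hold_c^\infty(\ball_1(0))$ with $\theta(y)=-\frac{|y|^2}{2(n-1)}$ near the origin. Then $\Psi\coloneqq\D^2\theta-\Delta\theta\,\Id$ has divergence-free columns and $\Psi(0)=\Id$. The above proof gives
\begin{align*}
\norm{P}_{\lebe^{q}}\le c\big(\norm{\dev P}_{\lebe^{q}}+\norm{\Div P}_{\lebe^1}\big),\qquad P\in\hold_c^\infty(\R^n;\R^{n\times n}).
\end{align*}

\subsection{The inequality involving $\dev\sym\Curl$}
Let $n=3$, $\pA=\sym$ and $\opB=\dev\sym\Curl$, the constellation studied in \cite{LMN}. A skew-symmetric field $P$ with axial vector $a$ satisfies $\Curl P=(\operatorname{div}a)\Id-(\D a)^\top$. So $\opA$ has the symbol $a\mapsto-\dev\sym(a\otimes\xi)$, which is injective for $\xi\ne0$ because
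\begin{align*}
|\dev\sym(a\otimes\xi)|^2=\tfrac12|a|^2|\xi|^2+\tfrac16\scp a\xi^2.
\end{align*}
The quadratic form of any matrix in the image of $\opA[\xi]$ is constant on the unit circle of $\xi^\perp$. If a matrix lies in all these images, its quadratic form is thus constant on the unit sphere. Being symmetric and trace-free, the matrix vanishes. Theorem \ref{thm:main} therefore gives
\begin{align*}
\norm{P}_{\lebe^{3/2}}\le c\big(\norm{\sym P}_{\lebe^{3/2}}+\norm{\dev\sym\Curl P}_{\lebe^1}\big),\qquad P\in\hold_c^\infty(\R^3;\R^{3\times3}).
\end{align*}

\end{document}
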